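\documentclass[reqno,12pt,oneside]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\var}{\operatorname{var}}

\begin{document}

\title[Automorphic measures for multicritical circle maps]{Automorphic measures for multicritical circle maps: a short proof}
\author{Claude}
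\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37E10; Secondary 37C40}
\keywords{Critical circle maps, automorphic measures, ergodicity, invariant distributions}

\begin{abstract}
Let $f$ be a multicritical circle map with irrational rotation number. A theorem of de Faria, Guarino and Nussenzveig states that, for each $s\ge0$, the map $f$ has exactly one \emph{automorphic measure} of exponent $s$, and that this measure is non-atomic, fully supported and ergodic. We give a short proof, which takes from the theory of these maps only their minimality. It uses no dynamical partitions, and it does not invoke the real bounds, the Koebe distortion principle or the Lebesgue density theorem. The main step is an explicit two-sided estimate for the mass of small intervals, which is the same for all automorphic measures of a given exponent.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

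The ergodic theory of a smooth circle map without periodic points does not end with its invariant measure. Such a map also acts on measures through the powers of its derivative, and the fixed points of these actions carry information about the ergodicity of Lebesgue measure, the cohomological equation and the shape of Arnold tongues. This paper is about those fixed points when the map has critical points.

We consider \emph{multicritical circle maps}, that is, $C^3$ homeomorphisms of the circle whose critical points are finite in number and non-flat (see \S\ref{prelim}). Yoccoz \cite{Yo} showed that such a map is minimal whenever its rotation number is irrational. Most of what has been learned since then rests on the \emph{real bounds} of Herman \cite{He88} and \'Swi\c{a}tek \cite{Sw}; see \cite{EdF} and the book \cite{dFG:book} for detailed accounts.

A probability measure $\nu$ is \emph{automorphic of exponent $s$} for $f$ if the Jacobian of $f$ with respect to $\nu$ is $(Df)^s$. These are the real counterparts of the conformal measures of Patterson \cite{Pat} and Sullivan \cite{Su}. For sufficiently smooth diffeomorphisms, their existence and uniqueness are due to Douady and Yoccoz \cite{DY} (see also \cite{dMP}). The critical case was settled by de Faria, Guarino and Nussenzveig \cite{dFGN}, and our purpose is to give a simpler proof of their main result.

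\begin{maintheorem}[Existence and uniqueness \cite{dFGN}]\label{thmA}
Let $f$ be a multicritical circle map with irrational rotation number, and let $s\ge0$. Then $f$ has exactly one automorphic measure of exponent $s$. This measure is non-atomic, has full support, and is ergodic for $f$.
\end{maintheorem}

In \cite{dFGN}, existence is derived from the vanishing of the Lyapunov exponent \cite{dFG16}. Uniqueness is derived from ergodicity, which is proved by carrying a density point around the circle. This requires the real bounds, the Koebe principle, a separate treatment of each passage near a critical point, and a case analysis on the partial quotients of the rotation number. Later, Goncharuk and Yampolsky \cite{GY} obtained existence for all exponents by approximating $f$ with diffeomorphisms and applying \cite{DY}. They also proved uniqueness for $s<0$, a case we do not treat. Their argument is a shorter form of the one in \cite{dFGN}, and it also relies on the real bounds, the Koebe principle and density points.

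We proceed in the opposite order. For suitable intervals $I$ and times $q$, we show that \emph{every} automorphic measure $\nu$ of exponent $s$ satisfies
\[
\nu(I)\;\asymp\;\frac{|I|^s}{\sum_{k=0}^{q-1}|f^k(I)|^s}
\]
(Theorem \ref{mass}). The lower bound comes from the forward orbit of $I$, and the upper bound from its backward orbit. Since the right-hand side does not involve $\nu$, any two such measures are comparable, and uniqueness and ergodicity follow in a few lines. Both bounds need only an \emph{upper} estimate for $Df^k$. Critical points do no harm to such an estimate, so we never have to keep track of them along an orbit.

Several ingredients are borrowed, although we prove them all. The two-point inequality of Lemma \ref{twopoint} goes back to Yoccoz \cite{Yo}, and is a degenerate form of the cross-ratio inequality of \cite{Sw}. Lemma \ref{space} is a weak substitute for the real bounds, and the idea of starting from a shortest interval comes from their proof (see \cite{He88} and \cite[\S3]{EdF}). The fact that $\nu(I)/|I|^s$ almost decreases under iteration is central to \cite[\S5]{dFGN}. The passage from comparability to uniqueness is standard for conformal measures. Apart from basic analysis and Dirichlet's approximation theorem, the only result quoted in the proof of Theorem \ref{thmA} is the minimality of $f$. By itself, minimality does not even imply the ergodicity of Lebesgue measure for $C^1$ diffeomorphisms \cite{OdR}.

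\subsection{Applications}
Two consequences of Theorem \ref{thmA} are drawn in \cite{dFGN}, extending results for diffeomorphisms by Avila and Kocsard \cite{AK}, Navas and Triestino \cite{NT} and Navas \cite{Na}. Their proofs in \cite{dFGN} appeal once more to the real bounds, so we explain how to obtain them from Theorem \ref{thmA} without that appeal. In both statements, $f$ is as above and $\mu$ is its invariant probability measure.

\begin{maintheorem}[Invariant distributions \cite{dFGN}]\label{thmB}
Every $f$-invariant continuous linear functional on $C^1(S^1)$ is a scalar multiple of $\mu$.
\end{maintheorem}

\begin{maintheorem}[Improved Denjoy--Koksma inequality \cite{dFGN}]\label{thmC}
Let $q_n$ be the denominators of the convergents of the rotation number of $f$. If $\phi\colon S^1\to\R$ is absolutely continuous, then $\sum_{k=0}^{q_n-1}\phi\circ f^k-q_n\int\phi\,d\mu$ tends to $0$ uniformly.
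\end{maintheorem}

In \S\ref{prelim} we prove two elementary lemmas, one analytic and one combinatorial. Automorphic measures are defined in \S\ref{auto} and constructed in \S\ref{exist}. The estimate displayed above is established in \S\ref{bounds}, and the proof of Theorem \ref{thmA} is completed in \S\ref{unique}. Theorems \ref{thmB} and \ref{thmC} are deduced in \S\ref{appl}.

\section{Multicritical circle maps}\label{prelim}

We write $S^1=\R/\Z$. An \emph{interval} is an arc $I\subset S^1$ with two distinct endpoints, and $|I|$ is its length. Distances between points of a given interval are measured along that interval.

\begin{definition}\label{defmulti}
A \emph{multicritical circle map} is an orientation-preserving $C^3$ homeomorphism $f\colon S^1\to S^1$ with finitely many critical points $c_1,\dots,c_N$, each of which is \emph{non-flat}. This means that, near $c_j$,
\[
f(t)=f(c_j)+\phi_j(t)\,|\phi_j(t)|^{d_j-1},
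\]
where $d_j>1$ and $\phi_j$ is a local $C^3$ diffeomorphism with $\phi_j(c_j)=0$.
\end{definition}

\begin{theorem}[Yoccoz \cite{Yo}; see also {\cite[ch.~6]{dFG:book}}]\label{yoccoz}
If a multicritical circle map $f$ has irrational rotation number $\rho$, then there is a circle homeomorphism $h$ such that $h(f(x))=h(x)+\rho$ for all $x$.
\end{theorem}

From now on we fix such $f$, $\rho$ and $h$. The invariant probability measure of $f$ is given by $\mu(A)=\Leb(h(A))$.

\subsection{The two-point inequality}
The following lemma is the only place where we examine the critical points.

\begin{lemma}\label{twopoint}
There is a finite Borel measure $\tau$ on $S^1$ such that, for every closed interval $J$ with endpoints $x$ and $y$,
\begin{equation}\label{eqtwopoint}
Df(x)\,Df(y)\le e^{\tau(J)}\left(\frac{|f(J)|}{|J|}\right)^2.
\end{equation}
\end{lemma}

\begin{proof}
Near $c_j$ we have $Df=d_j|\phi_j|^{d_j-1}D\phi_j$, and both $D\phi_j(t)$ and $\phi_j(t)/\sin\pi(t-c_j)$ are positive $C^1$ functions. Hence
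\[
Df(t)=e^{\psi(t)}\prod_{j=1}^N|\sin\pi(t-c_j)|^{d_j-1}
\]
for some $\psi\in C^1(S^1)$. Put $\ell=\max|D\psi|$.

Suppose that $J$ contains no critical point. Then $\log Df-\psi$ is concave on $J$, so its mean over $J$ is at least the average of its values at $x$ and $y$. The same holds for $\psi$, up to an error of $\ell|J|/2$. By Jensen's inequality,
\[
2\log\frac{|f(J)|}{|J|}\ge\frac{2}{|J|}\int_J\log Df(t)\,dt\ge\log Df(x)+\log Df(y)-\ell\,|J|.
\]

Suppose now that $c_j\in J$. If $|J|$ is less than a suitable $\varepsilon=\varepsilon(f)>0$, then $Df(t)$ is uniformly comparable to $|t-c_j|^{d_j-1}$ on $J$. Thus $Df\le\mathrm{const}\cdot|J|^{d_j-1}$ on $J$, while $|f(J)|\ge\mathrm{const}\cdot|J|^{d_j}$, because at least half of $J$ lies on one side of $c_j$. If $|J|\ge\varepsilon$, then $|f(J)|$ is bounded away from zero. In either case $Df\le A\,|f(J)|/|J|$ on $J$, for some $A=A(f)\ge1$.

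We may therefore take $\tau=\ell\,\Leb+2\log A\,\sum_j\delta_{c_j}$.
\end{proof}

\subsection{Combinatorics}
Let $\cQ$ be the set of denominators $q>12$ of reduced fractions $p/q$ with $|\rho-p/q|<1/q^2$. By Dirichlet's theorem, $\cQ$ is infinite. Throughout the paper, $q$ denotes an element of $\cQ$. Since $|q\rho-p|<1/q$, the maps $f^q$ converge uniformly to the identity as $q\to\infty$. The next lemma is the familiar count behind the Denjoy--Koksma inequality.

\begin{lemma}\label{count}
Let $T$ be an interval and let $m\ge1$ be an integer.
\begin{enumerate}
\item[(a)] If $\mu(T)\le m/q$, then $T$ contains at most $m+1$ out of any $q$ consecutive points of an orbit. Equivalently, $q$ consecutive iterates of $T$ cover each point at most $m+1$ times.
\item[(b)] If $\mu(T)\ge2/q$, then $T$ contains at least one out of any $q$ consecutive points of an orbit. Equivalently, $q$ consecutive iterates of $T$ cover the circle.
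\end{enumerate}
\end{lemma}

\begin{proof}
In the coordinate $h$, the points are $\theta+k\rho$ with $0\le k<q$. The differences $k\rho-kp/q$ do not change sign and are less than $1/q$ in absolute value. So if we cut the circle at the points $\theta+j/q$ into $q$ half-open cells (all closed on the left if $\rho>p/q$, all on the right otherwise), each cell contains exactly one of our points. An interval of length at most $m/q$ meets at most $m+1$ cells, and an interval of length at least $2/q$ contains a cell.
\end{proof}

\section{Automorphic measures}\label{auto}

Fix $s\ge0$. When $s=0$, we read $(Df)^s$ as the constant $1$.

\begin{definition}
A Borel probability measure $\nu$ on $S^1$ is \emph{automorphic of exponent $s$} for $f$ if
\begin{equation}\label{eqauto}
\int\phi\,d\nu=\int(\phi\circ f)\,(Df)^s\,d\nu\qquad\text{for all }\phi\in C^0(S^1).
\end{equation}
The set of these measures is denoted by $\cA_s$.
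\end{definition}

Iterating \eqref{eqauto}, we find that $\nu$ is the push-forward of $(Df^k)^s\nu$ under $f^k$. In other words,
\begin{equation}\label{eqsets}
\nu(f^k(A))=\int_A(Df^k)^s\,d\nu\qquad\text{for all Borel sets $A$ and all }k\ge0.
\end{equation}
Conversely, the case $k=1$ of \eqref{eqsets} implies \eqref{eqauto}.

\section{Existence}\label{exist}

As in \cite[\S4]{dFGN}, we take a limit of weighted sums along finite orbits. By letting the starting point depend on the length of the orbit, we avoid all estimates.

\begin{proof}[Proof of Theorem \ref{thmA}, existence]
The continuous function $Df^q$ has Lebesgue integral $1$, so there is a point $x_q$ with $Df^q(x_q)=1$. Set
\[
\nu_q=\frac1{S_q}\sum_{k=0}^{q-1}\big(Df^k(x_q)\big)^s\,\delta_{f^k(x_q)},\qquad S_q=\sum_{k=0}^{q-1}\big(Df^k(x_q)\big)^s\ge1.
\]
For $\phi\in C^0(S^1)$, the chain rule gives a telescoping sum:
\[
\int\big[(\phi\circ f)(Df)^s-\phi\big]\,d\nu_q=\frac{\phi(f^q(x_q))-\phi(x_q)}{S_q}.
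\]
This tends to $0$ as $q\to\infty$, because $f^q$ tends uniformly to the identity. Hence every weak-$*$ limit point of the probability measures $\nu_q$ belongs to $\cA_s$.
\end{proof}

\section{Bounds for automorphic measures}\label{bounds}

The goal of this section is the following estimate.

\begin{theorem}\label{mass}
There is a constant $B=B(f,s)>1$ such that, for every $\nu\in\cA_s$, every $q\in\cQ$ and every open interval $I$ with $\mu(I)=2/q$,
\begin{equation}\label{eqmass}
B^{-1}\,\frac{|I|^s}{Z}\le\nu(I)\le\nu(\overline I)\le B\,\frac{|I|^s}{Z},\qquad\text{where }Z=\sum_{k=0}^{q-1}|f^k(I)|^s.
\end{equation}
\end{theorem}

\subsection{An upper bound for derivatives}
Put $K=e^{13\,\tau(S^1)}$.

\begin{lemma}\label{basic}
Let $T$ be a closed interval with $\mu(T)\le12/q$, and let $0\le k<q$. If $x\in T$ lies at distance at least $\delta>0$ from an interval $R\subset T$, then
\[
Df^k(x)\le\frac{K\,|f^k(T)|^2}{\delta\,|f^k(R)|}.
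\]
\end{lemma}

\begin{proof}
Given $y\in R$, let $J\subset T$ be the closed interval with endpoints $x$ and $y$. By Lemma \ref{count}(a), we have $\sum_{i<k}\tau(f^i(J))\le13\,\tau(S^1)$. Multiplying the inequalities \eqref{eqtwopoint} for $J,f(J),\dots,f^{k-1}(J)$, we get
\[
Df^k(x)\,Df^k(y)\le K\,\frac{|f^k(J)|^2}{|J|^2}\le K\,\frac{|f^k(T)|^2}{|x-y|^2}.
\]
Now integrate over $y\in R$, using $\int_R|x-y|^{-2}\,dy\le1/\delta$.
\end{proof}

We apply this lemma twice. The first application produces space around an interval, and the second uses that space.

\begin{lemma}\label{space}
Let $\sigma=1/(9K)$. Every closed interval $I$ with $\mu(I)=2/q$ lies in a closed interval $\widehat I$ with $\mu(\widehat I)\le12/q$ such that both components of $\widehat I\setminus I$ have length $\sigma|I|$.
\end{lemma}

\begin{proof}
Among all closed intervals of $\mu$-measure $4/q$, let $M_0$ be a shortest one, and put $a=|M_0|$. The two adjacent intervals of $\mu$-measure $4/q$ have length at least $a$. Trimming them, we get intervals $L_0$ and $R_0$ of length $a$, one on each side of $M_0$, such that $T_0=L_0\cup M_0\cup R_0$ is a closed interval with $\mu(T_0)\le12/q$.

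By Lemma \ref{count}(b), some $f^k$ with $0\le k<q$ sends the left endpoint of $I$ into the left half of $M_0$, halves being taken with respect to $\mu$. Then $f^k(I)\subset M_0$. Let $L,M,R,T$ be the preimages of $L_0,M_0,R_0,T_0$ under $f^k$, so that $I\subset M$. Each $x\in L$ is at distance at least $|I|$ from $R$, so Lemma \ref{basic} gives
\[
Df^k(x)\le\frac{K(3a)^2}{|I|\,a}=\frac{a}{\sigma|I|}\qquad\text{for all }x\in L.
\]
Since $|f^k(L)|=a$, this forces $|L|\ge\sigma|I|$. In the same way $|R|\ge\sigma|I|$. Hence $\widehat I$ can be taken inside $T$.
\end{proof}

\begin{prop}\label{upper}
Let $C=18K/\sigma$. If $J$ is a closed interval with $\mu(J)=2/q$, and $0\le k<q$, then
\[
Df^k(x)\le C\,\frac{|f^k(J)|}{|J|}\qquad\text{for all }x\in J.
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{space} to $I=f^k(J)$, and let $T=f^{-k}(\widehat I)$. One of the two components of $T\setminus J$, call it $R$, is at distance at least $|J|/2$ from $x$. We have $|f^k(R)|=\sigma|I|$ and $|f^k(T)|\le3|I|$, so Lemma \ref{basic} gives $Df^k(x)\le(18K/\sigma)\,|I|/|J|$.
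\end{proof}

\subsection{Forward and backward orbits}

\begin{proof}[Proof of Theorem \ref{mass}]
By \eqref{eqsets} and Proposition \ref{upper}, every interval $J$ with $\mu(J)=2/q$, whether open or closed, satisfies
\begin{equation}\label{eqdecrease}
\frac{\nu(f^k(J))}{|f^k(J)|^s}\le C^s\,\frac{\nu(J)}{|J|^s}\qquad(0\le k<q).
\end{equation}
All sums below run over $0\le k<q$, and the covering properties come from Lemma \ref{count}.

The \emph{forward} intervals $f^k(I)$ cover the circle. Taking $J=I$ in \eqref{eqdecrease}, we get
\[
1\le\sum_k\nu(f^k(I))\le C^s\,\frac{\nu(I)}{|I|^s}\,Z,
\]
which is the lower bound.

The closures of the \emph{backward} intervals $f^{-k}(I)$ cover each point at most three times. Taking $J=f^{-k}(\overline I)$ in \eqref{eqdecrease}, we get
\[
\frac{\nu(\overline I)}{|I|^s}\,Z'\le C^s\sum_k\nu\big(f^{-k}(\overline I)\big)\le3\,C^s,\qquad\text{where }Z'=\sum_k|f^{-k}(I)|^s.
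\]

It remains to compare $Z$ with $Z'$. Two intervals of $\mu$-measure $2/q$ can meet only if their left endpoints are within $2/q$ of each other in the coordinate $h$. By Lemma \ref{count}(a) with $m=4$, each forward interval meets at most five backward ones, and vice versa. As the backward intervals cover the circle, we can assign to each $f^k(I)$ a backward interval that meets it and has length at least $|f^k(I)|/5$. No backward interval is assigned more than five times, so $Z\le5^{s+1}Z'$. This proves \eqref{eqmass} with $B=15\,(5C)^s$.
\end{proof}

\section{Uniqueness and ergodicity}\label{unique}

\begin{proof}[Proof of Theorem \ref{thmA}, conclusion]
Let $\nu,\nu'\in\cA_s$. By Theorem \ref{mass},
\begin{equation}\label{eqcompare}
0<\nu'(\overline I)\le B^2\,\nu(I)\qquad\text{for every open interval $I$ with $\mu(I)=2/q$.}
\end{equation}

\emph{Support and atoms.} Every non-empty open set contains such an interval, so $\nu$ has full support. Given $x\in S^1$, let $I_q$ be the open interval with left endpoint $x$ and $\mu(I_q)=2/q$. These intervals decrease to the empty set as $q\to\infty$. Taking $\nu'=\nu$ in \eqref{eqcompare}, we get $\nu(\{x\})\le B^2\nu(I_q)\to0$.

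\emph{Uniqueness.} Let $U\ne S^1$ be an open arc. Starting at its left end, place in $U$ as many consecutive open intervals of $\mu$-measure $2/q$ as will fit. For $q$ large, their closures cover any given compact subset of $U$. Summing \eqref{eqcompare} over them and letting $q\to\infty$, we obtain $\nu'(U)\le B^2\nu(U)$. This extends to all open sets, and then to all Borel sets by outer regularity. Thus
\begin{equation}\label{eqdominate}
\nu\ge B^{-2}\nu'\qquad\text{for all }\nu,\nu'\in\cA_s.
\end{equation}
Let $t\in[0,1]$ be the largest number such that $\nu\ge t\nu'$. If $t<1$, then $(\nu-t\nu')/(1-t)$ belongs to $\cA_s$. Applying \eqref{eqdominate} to this measure gives $\nu\ge\big(t+(1-t)B^{-2}\big)\nu'$, contrary to the choice of $t$. So $t=1$, and $\nu=\nu'$ because both have total mass $1$.

\emph{Ergodicity.} Let $E$ be a Borel set with $f(E)=E$ and $\nu(E)>0$. The normalized restriction of $\nu$ to $E$ satisfies \eqref{eqsets}, so it belongs to $\cA_s$. By uniqueness it equals $\nu$, whence $\nu(E)=1$.
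\end{proof}

\begin{remark}
The proof applies to any minimal orientation-preserving $C^1$ circle homeomorphism that satisfies \eqref{eqtwopoint} for some finite measure $\tau$. For a minimal diffeomorphism with $\log Df$ of bounded variation, the mean value theorem shows that $\tau$ can be taken to be the variation measure of $\log Df$. So the theorem of Douady and Yoccoz for $s\ge0$ is covered as well.
\end{remark}

\section{Applications}\label{appl}

We use Theorem \ref{thmA} only for $s=1$. In that case it says that $\cA_1=\{\Leb\}$ and that Lebesgue measure is ergodic. Note that $f$ and $f^{-1}$ preserve Lebesgue null sets, since $Df>0$ off a finite set.

\subsection{Invariant distributions}
The reduction to automorphic measures is an idea of Navas and Triestino \cite{NT}, which we use in dual form.

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\Lambda$ be a continuous linear functional on $C^1(S^1)$ with $\Lambda(u\circ f)=\Lambda(u)$ for all $u$. After subtracting a multiple of $\mu$, we may assume that $\Lambda(1)=0$, and we must show that $\Lambda=0$. By the Hahn--Banach and Riesz theorems, $\Lambda(u)=\int Du\,d\lambda$ for some finite signed measure $\lambda$. Invariance says that $f_*(Df\,\lambda)-\lambda$ annihilates all continuous functions of zero Lebesgue mean, so this measure equals $\beta\Leb$ for some $\beta\in\R$. Write $\lambda=g\Leb+\lambda_0$ with $\lambda_0$ singular. Separating the singular and absolutely continuous parts, we get
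\[
f_*(Df\,\lambda_0)=\lambda_0\qquad\text{and}\qquad g\circ f^{-1}=g+\beta\quad\text{a.e.}
\]
As $f$ is a bijection and $Df\ge0$, the positive and negative parts of $\lambda_0$ also satisfy the first equation. By Theorem \ref{thmA} they are multiples of $\Leb$, so $\lambda_0=0$.

If $\beta\ne0$, then for some $b\in\R$ the set $\{b\le g<b+|\beta|\}$ has positive measure, and its iterates are pairwise disjoint up to null sets. Splitting it into two sets of positive measure and taking their full orbits contradicts ergodicity. Hence $\beta=0$, and $g$ is constant, again by ergodicity. So $\lambda$ is a multiple of $\Leb$, and $\Lambda=0$.
\end{proof}

\subsection{The Denjoy--Koksma inequality}
Here we follow the argument of Avila and Kocsard \cite{AK}.

\begin{proof}[Proof of Theorem \ref{thmC}]
Put $E_n(\phi)=\big\|\sum_{k=0}^{q_n-1}\phi\circ f^k-q_n\int\phi\,d\mu\big\|_{C^0}$. The classical Denjoy--Koksma inequality \cite[ch.~VI]{He79} states that $E_n(\phi)\le\var(\phi)$ for every $\phi$ of bounded variation. Therefore the absolutely continuous functions with $E_n(\phi)\to0$ form a linear space that is closed under approximation in variation. This space contains the constants. It also contains $u\circ f-u$ for each $u\in C^1(S^1)$, because $f^{q_n}$ tends uniformly to the identity. By Theorem \ref{thmB} and the Hahn--Banach theorem, these functions span a dense subspace of $C^1(S^1)$. Since every absolutely continuous function can be approximated in variation by $C^1$ functions, the theorem follows.
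\end{proof}

\end{document}
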